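\documentclass[a4paper,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\newcommand{\up}[1]{\lfloor #1\rfloor}
\newcommand{\TK}{TK_{\aleph_0}}
\newcommand{\T}{\mathcal{T}}

\title{List majority vertex-colorings of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A majority coloring of a graph is a coloring of its vertices in which no vertex has more neighbors of its own color than of the other colors. The Unfriendly Partition Conjecture asks for such a coloring of every countable graph with two colors. Call a set $U$ of vertices of infinite degree ascending if every $v\in U$ has $d(v)$ neighbors in $U$ of degree at least $d(v)$. We prove that a graph of arbitrary cardinality has a majority coloring from any lists of size $2$ whenever some ascending set meets all its subdivisions of an infinite clique. This gives list versions of the theorems of Berger and of Aurichi and Real. It also extends the theorem of Kalinowski, Pil\'sniak and Stawiski from line graphs to all graphs without an induced infinite star, and hence to claw-free graphs of any cardinality. Finally, we prove that every digraph, countable or not, has a majority coloring from any lists of size $4$.
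\end{abstract}

\section{Introduction}

Given a vertex-coloring of a graph $G$, we say that a vertex $v$ is \emph{majority colored} if the cardinality of the set of its neighbors with the color of $v$ does not exceed that of the set of its other neighbors. A \emph{majority coloring} is one in which every vertex is majority colored. With two colors, it is also known as an \emph{unfriendly partition}. A graph is \emph{majority $k$-choosable} if it has a majority coloring from any lists of size $k$ assigned to its vertices.

A maximum cut of a finite graph is an unfriendly partition, and Cowan and Emerson conjectured that infinite graphs have such partitions too. Shelah and Milner~\cite{SheMil} constructed uncountable counterexamples, in which all degrees are infinite, and proved that three colors always suffice. The statement for countable graphs is the \emph{Unfriendly Partition Conjecture}. Its list version, that countable graphs are majority $2$-choosable, was proposed by Anholcer, Bosek and Grytczuk~\cite{ABG}, and Haslegrave~\cite{Has} showed that they are majority $3$-choosable.

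With two colors, the following results are known. We write $\TK$ for a subdivision of the countably infinite complete graph.

\begin{thm}\label{berger}{\rm (\cite{Berger})}
Every graph that contains no $\TK$ has an unfriendly partition.
\end{thm}

\begin{thm}\label{alternating}{\rm (\cite{AR})}
A countable graph has an unfriendly partition if none of its rays contains both infinitely many vertices of finite degree and infinitely many vertices of infinite degree.
\end{thm}

\begin{thm}\label{line}{\rm (\cite{KPS})}
Every line graph is majority $2$-choosable.
\end{thm}

Theorem~\ref{berger} includes the earlier results on graphs with finitely many vertices of infinite degree~\cite{AMP} and on rayless graphs~\cite{BDGS}. None of the three classes above contains another.

In this paper, we prove one theorem, for lists and for graphs of any cardinality, that implies all three. Call a set $U\subseteq V(G)$ \emph{ascending} if every $v\in U$ has infinite degree and has $d(v)$ neighbors $w\in U$ with $d(w)\ge d(v)$. The empty set is ascending. In a countable graph, a nonempty set is ascending exactly when it induces a subgraph with all degrees infinite.

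\begin{thm}\label{main}
Let $G$ be a graph of arbitrary order. If $G$ has an ascending set $U$ such that $G-U$ contains no $\TK$, then $G$ is majority $2$-choosable.
\end{thm}

The condition $d(w)\ge d(v)$ cannot be omitted, since otherwise the whole vertex set of a Shelah--Milner graph would be ascending. Theorem~\ref{main} does not decide the Unfriendly Partition Conjecture itself. Nor does it imply the second theorem of~\cite{AMP}, which concerns uncountable graphs with finitely many distinct infinite degrees.

Section~\ref{aux} provides two lemmas for Section~\ref{two}, where Theorem~\ref{main} is proved. The proof does not use Theorems~\ref{berger}--\ref{line}; its main tool is a gluing lemma (Lemma~\ref{glue}). In Section~\ref{UPC}, we apply the theorem to graphs without an induced infinite star, to the graphs of Theorem~\ref{alternating}, and to countable chordal graphs. In Section~\ref{general}, we show that all digraphs are majority $4$-choosable, which was known in the finite and the countable case.

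\medskip

Our notation follows~\cite{Diestel}. Degrees are always taken in the whole graph $G$, and $F$ denotes the set of vertices of finite degree. An edge is \emph{bichromatic} if its ends have different colors. Thus a vertex $v\notin F$ is majority colored exactly when it is incident with $d(v)$ bichromatic edges. Such a vertex stays majority colored when fewer than $d(v)$ other vertices are recolored.

A rooted spanning tree of a graph is \emph{normal} if every two adjacent vertices of the graph are comparable in the tree order. We need the following theorem of Halin.

\begin{thm}\label{halin}{\rm (\cite{Halin}, see also \cite[Section 8.2]{Diestel})}
Every connected graph that contains no $\TK$ has a normal spanning tree.
\end{thm}

\section{Auxiliary results}\label{aux}

In this section and the next one, we fix a graph $G$ with lists of size $2$. A \emph{coloring} is a coloring of all of $V(G)$ from these lists.

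To \emph{switch} a set of vertices is to give each of them the other color from its list. The \emph{gain} of a finite set $D\subseteq F$ in a coloring $c$ is the number of edges that become bichromatic when $D$ is switched, minus the number of those that cease to be bichromatic. We call $c$ \emph{stable on} a set $A\subseteq V(G)$ if
\begin{enumerate}[label=(S\arabic*)]
\item every vertex of $A$ is majority colored, and
\item no finite subset of $A\cap F$ has positive gain.
\end{enumerate}
The set $A$ is \emph{extendable} if every coloring can be made stable on $A$ by recoloring vertices of $A$ only. It is \emph{good} if all its subsets are extendable.

We shall use three simple observations.
\begin{enumerate}[label=(O\arabic*)]
\item Condition (S2) implies that every $u\in A\cap F$ is majority colored. Indeed, the gain of $\{u\}$ is the number of neighbors with the color of $u$ minus the number of neighbors with the other color from its list.
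\item If the gains of the finite subsets of $A\cap F$ are bounded from above, then switching a subset $D$ of maximum gain yields (S2). Indeed, the new gain of $D'$ is the old gain of $D\triangle D'$ minus the old gain of $D$.
\item A union of disjoint good sets with no edges between them is good. Indeed, these sets can be recolored independently, and gains add up over them.
\end{enumerate}

In the proof of the first lemma, the treatment of a finite set $W$ goes back to Aharoni, Milner and Prikry~\cite{AMP}. The recoloring of components of small degree is borrowed from~\cite{BDGS}.

\begin{lem}\label{one}
If $v\in A$ and $A\setminus\{v\}$ is good, then $A$ is good.
\end{lem}

\begin{proof}
It suffices to show that every set $B$ with $v\in B\subseteq A$ is extendable. Given any coloring, we first recolor $B\setminus\{v\}$ to get a coloring $c$ that is stable on $B\setminus\{v\}$.

Suppose that $v\in F$. Adding $v$ to a set changes its gain by at most $d(v)$, so all finite subsets of $B\cap F$ have gain at most $d(v)$. By (O2) and (O1), finitely many switches in $B\cap F$ make the coloring stable on $B$.

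Now let $v\notin F$. If $v$ is majority colored, then $c$ is already stable on $B$. So assume that the set $W$ of neighbors of $v$ with a color other than $c(v)$ satisfies $|W|<d(v)$. Let $c'$ arise from $c$ by switching $v$. Then $v$ is majority colored in $c'$.

Consider a finite set $D\subseteq B\cap F$. Its gains in $c$ and in $c'$ differ only on edges $vw$ with $w\in D$. If $w\notin W$, such an edge contributes $1$ to the gain in $c$, which is the largest possible value. Hence
\begin{equation}\label{bound}
\text{the gain of $D$ in $c'$ is at most $2|D\cap W|$.}
\end{equation}
We distinguish two cases.

\smallskip
\textbf{Case 1.} The set $W$ is finite.

\noindent By \eqref{bound}, (O2) and (O1), finitely many switches in $B\cap F$ turn $c'$ into a coloring that is stable on $B$.

\smallskip
\textbf{Case 2.} The set $W$ has infinite cardinality $\mu$.

\noindent Let $M$ be the union of those components of $G[\{u\in B: d(u)\le\mu\}]$ that meet $W$. Then $|M|\le\mu$ and $v\notin M$, so $M$ is extendable. Starting from $c'$, recolor $M$ to get a coloring $c''$ that is stable on $M$.

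The vertices of $B$ of degree greater than $\mu$, including $v$, remain majority colored. A vertex of $B\setminus M$ of degree at most $\mu$ has no neighbor in $M$ and does not belong to $W$. So it has lost none of the bichromatic edges it had in $c$. This proves (S1).

If $D\subseteq B\cap F$ is finite, then $D\setminus M$ has no neighbor in $M$ and avoids $W$. Its gain in $c''$ therefore equals its gain in $c'$, which is nonpositive by \eqref{bound}. The gain of $D\cap M$ in $c''$ is nonpositive too. These two gains add up to the gain of $D$, and (S2) follows.
\end{proof}

The second lemma is purely set-theoretic. It is in the spirit of the proof in~\cite{SheMil} that three colors suffice. Its last assertion is what will allow us to use only two.

\begin{lem}\label{order}
Let $W$ be a set. For each $v\in W$, let $N_v$ be an infinite set with $v\notin N_v$, and put $\kappa(v)=|N_v|$. Then there are a well-ordering of $W$ and pairwise disjoint sets $R_v\subseteq N_v\cap W$, $v\in W$, such that all elements of $R_v$ come after $v$, and every $v\in W$ is of at least one of the following kinds:
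\begin{itemize}
\item {\rm forward:} $|R_v|=\kappa(v)$;
\item {\rm backward:} $\kappa(v)$ elements of $N_v$ lie outside $W$ or come before $v$.
\end{itemize}
Moreover, if $\kappa(w)\ge\kappa(v)$ for all $v\in W$ and $w\in N_v\cap W$, then we can arrange that every element of $\bigcup_{v\in W}R_v$ is forward.
\end{lem}

\begin{proof}
We use induction on $|W|$ and place the elements in order, starting with empty sets $R_v$. As long as some unplaced $v$ has $\kappa(v)$ elements of $N_v$ outside $W$ or already placed, we place $v$ next. These elements are backward, and they will belong to no set $R_v$. When this transfinite process stops, every unplaced $v$ has $\kappa(v)$ unplaced elements in $N_v\cap W$. We may thus assume that $W$ is nonempty and that $N_v\subseteq W$ for all $v$. Let $\lambda=|W|$, and enumerate $W$ in order type $\lambda$.

For the infinite cardinals $\mu\le\lambda$, we choose increasing sets $M_\mu\subseteq W$ such that $|M_\mu|=\mu$, the set $M_\mu$ contains the first $\mu$ elements of $W$, and
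\[
|N_v\cap M_\mu|\ge\min\{\kappa(v),\mu\}\qquad\text{for all } v\in M_\mu .
\]
If $\mu$ is $\aleph_0$ or a successor, we obtain $M_\mu$ by closing off in $\omega$ steps. If $\mu$ is an uncountable limit cardinal, we take the union of the earlier sets. Thus $W$ is the disjoint union of the \emph{levels} $L_\mu=M_\mu\setminus\bigcup_{\nu<\mu}M_\nu$, where $\mu\le\lambda$ is $\aleph_0$ or a successor. We place the levels in increasing order of $\mu$.

Consider a level $L_\mu$, and enumerate it in order type $\mu$. Call $v\in M_\mu$ \emph{large} if $\kappa(v)\ge\mu$, and \emph{small} otherwise. The earlier levels contain fewer than $\mu$ elements altogether, so $|N_v\cap L_\mu|=\mu$ for every large $v$. If there are large elements, list them as $(v_\xi)_{\xi<\mu}$ so that each occurs $\mu$ times.

We place $L_\mu$ in blocks $Q_\xi$, $\xi<\mu$, each of cardinality less than $\mu$. As $\mu$ is regular, fewer than $\mu$ elements have been placed before step $\xi$. At this step, if $v_\xi$ is defined and already placed, we choose an unplaced $w_\xi\in N_{v_\xi}\cap L_\mu$ and add it to $R_{v_\xi}$. Let $Q_\xi$ be the smallest set that
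\begin{itemize}
\item contains the first unplaced element of $L_\mu$, and $w_\xi$ if it was chosen, and
\item contains, together with each small $v$, all unplaced elements of $N_v\cap M_\mu$.
\end{itemize}
Then $|Q_\xi|<\mu$, because there are no small elements for $\mu=\aleph_0$, and $\kappa(v)\le\nu$ for all small $v$ when $\mu=\nu^+$. We first place the large elements of $Q_\xi$, in any well-ordering. Then we apply the induction hypothesis to the small elements of $Q_\xi$, with the sets $(N_v\cap M_\mu)\setminus\{w_\xi\}$. These sets have cardinality $\kappa(v)$, and each of their elements is either a small element of $Q_\xi$ or already placed. Hence every small element of $Q_\xi$ becomes forward or backward, and the sets $R_v$ remain disjoint.

If $v$ is large at its own level $L_\mu$, then $R_v$ receives $\nu$ elements from each level $L_\nu$ with $\mu\le\nu\le\kappa(v)$. So $v$ is forward.

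Finally, under the additional assumption we have $\kappa(w_\xi)\ge\kappa(v_\xi)\ge\mu$. Thus $w_\xi$ is large at its own level, and hence forward. All other elements of the sets $R_v$ are forward by the induction hypothesis.
\end{proof}

\section{Lists of size 2}\label{two}

To obtain Theorem~\ref{main}, we prove the following statement on extending colorings. It strengthens Theorem~\ref{berger} by allowing lists and an arbitrary precolored set.

\begin{thm}\label{extend}
If $Z\subseteq V(G)$ and $G[Z]$ contains no $\TK$, then $Z$ is good.
\end{thm}

By Theorem~\ref{halin}, we may fix a normal spanning tree in each component of $G[Z]$. Let $\le$ be the resulting order on $Z$, and put $\up{t}=\{x\in Z: x\ge t\}$. Every vertex of $Z$ has finitely many predecessors, they form a chain, and adjacent vertices of $Z$ are comparable.

We decompose a given set $A\subseteq Z$ as follows. For $t\in A$, put
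\begin{align*}
A_t&=A\cap\up{t},\qquad S_t=\{v\in A: v<t\},\\
P_t&=\{t\}\cup\{x\in A_t: x\le w\text{ for some } w\in A_t\text{ with a neighbor in }S_t\}.
\end{align*}
The minimal elements of $A_t\setminus P_t$ are the \emph{children} of $t$. The minimal elements of $A$ are the \emph{roots}. The roots, their children, the children of these, and so on, are the \emph{nodes}. The sets $P_t$, taken over all nodes $t$, partition $A$. There are no edges between the sets $A_t$ of distinct roots. For every node $t$, the definitions and normality give:
\begin{enumerate}[label=(D\arabic*)]
\item $A_t$ is the disjoint union of $P_t$ and the sets $A_s$ for the children $s$ of $t$, and there are no edges between distinct sets $A_s$;
\item every edge between $A_t$ and $A\setminus A_t$ joins $P_t$ to the finite set $S_t$;
\item $S_s\subseteq S_t\cup P_t$ for every child $s$ of $t$.
\end{enumerate}

A \emph{truncation at} a node $t$ is a set $\T$ of nodes in $A_t$ that contains $t$, contains the parent of each of its other members, and has no infinite chain. We put $A(\T)=\bigcup_{s\in\T}P_s$. The union of two truncations at $t$ is again a truncation at $t$.

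\begin{lem}\label{glue}
If $A(\T)$ is extendable for every truncation $\T$ at a root, then $A$ is extendable.
\end{lem}

\begin{proof}
We fix the colors outside $A$, and consider only colorings with these colors. A \emph{type} at a node $t$ is a triple $\tau=(r,n,g)$, where
\begin{itemize}
\item $r$ assigns to each vertex of $S_t$ a color from its list,
\item $n$ assigns to each $v\in S_t$ a cardinal $n(v)\le d(v)$, and
\item $g$ assigns to each $E\subseteq S_t\cap F$ an integer with $|g(E)|\le\sum_{v\in E}d(v)$.
\end{itemize}
In particular, $g(\emptyset)=0$. By the \emph{$t$-gain} of a finite subset of $F$ we mean its gain counted only on the edges with an end in $A_t$. A coloring $c$ \emph{realizes} $\tau$ on a truncation $\T$ at $t$ if
\begin{enumerate}[label=(R\arabic*)]
\item $c$ agrees with $r$ on $S_t$, and each $v\in S_t$ is joined to $A_t$ by at least $n(v)$ bichromatic edges;
\item every vertex of $A(\T)$ is majority colored;
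\item for every $E\subseteq S_t\cap F$ and every finite $D\subseteq A(\T)\cap F$, the $t$-gain of $E\cup D$ is at most $g(E)$.
\end{enumerate}
Let $\Theta(\T)$ be the set of types realized on $\T$ by some coloring. Enlarging $\T$ can only shrink $\Theta(\T)$.

We claim that there is a least set $\Theta(\T)$ among all truncations at $t$. Write $\tau\preceq\tau'$ if the two types have the same $r$ and $g$, and $n\le n'$ pointwise. Each set $\Theta(\T)$ is closed downwards under $\preceq$. There are finitely many choices of $r$ and $g$, the set $S_t$ is finite, and cardinals are well-ordered. Hence every infinite sequence of types at $t$ has terms $\tau_i\preceq\tau_j$ with $i<j$. It follows that there is no infinite sequence $\Theta(\T_1)\supsetneq\Theta(\T_2)\supsetneq\cdots$, since types $\tau_i\in\Theta(\T_i)\setminus\Theta(\T_{i+1})$ would have no such pair. So some $\Theta(\T)$ is minimal. It is the least one, because truncations at $t$ are closed under finite unions.

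Denote this least set by $\Theta_t$, and choose a truncation $\T_t$ at $t$ with $\Theta(\T_t)=\Theta_t$. Let $\T_t^+$ consist of $t$ and the truncations $\T_s$ for all children $s$ of $t$. This is a truncation at $t$, so every type in $\Theta_t$ is realized on it.

\medskip
We now choose, for every node $t$, a type $\tau_t=(r_t,n_t,g_t)\in\Theta_t$ and a coloring $c_t$ that realizes it on $\T_t^+$. If $t$ is a root, then $S_t=\emptyset$ and there is only one type. It belongs to $\Theta_t$, because $A(\T_t)$ is extendable.

Suppose that $\tau_t$ and $c_t$ have been chosen, and let $s$ be a child of $t$. We read off $\tau_s$ from $c_t$. Let $r_s$ be the restriction of $c_t$ to $S_s$. Let $n_s(v)$ be the cardinality of the set of bichromatic edges between $v$ and $A_s$ in $c_t$. Let $g_s(E)$ be the largest $s$-gain in $c_t$ of a set $E\cup D$ with $D\subseteq A(\T_s)\cap F$ finite. By (R3) for $t$, we have $g_s(\emptyset)=0$. Adding $E$ to a set changes its $s$-gain by at most $\sum_{v\in E}d(v)$. So each maximum exists and lies in the required range. Thus $\tau_s$ is a type, and $c_t$ realizes it on $\T_s$. Hence $\tau_s\in\Theta_s$, and we can choose $c_s$.

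Define $c$ to be equal to $c_t$ on $P_t$, for every node $t$. By (R1), (D3) and induction, $c$ agrees with $c_t$ on $S_t\cup P_t$. We show that $c$ is stable on $A$.

\medskip
To check (S1), let $v\in P_t$. The edges from $v$ to $S_t\cup P_t$ and to $V(G)\setminus A$ are colored in the same way by $c$ and $c_t$. Every other edge at $v$ goes to $A_s$ for some child $s$ of $t$. By (D2), we then have $v\in S_s$, and all edges from $v$ to $A_s$ end in $P_s$. So these edges are colored in the same way by $c$ and $c_s$, and at least $n_s(v)$ of them are bichromatic. Altogether, $v$ has at least as many bichromatic edges in $c$ as in $c_t$, where it is majority colored.

To check (S2), we prove the following for every node $t$:
\begin{equation}\label{gain}
\begin{gathered}
\text{if $E\subseteq S_t\cap F$ and $D\subseteq A_t\cap F$ is finite,}\\
\text{then the $t$-gain of $E\cup D$ in $c$ is at most $g_t(E)$.}
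\end{gathered}
\end{equation}
We use induction on the least $h$ such that $D$ is covered by the sets $P_s$ of the nodes $s$ fewer than $h$ generations above $t$. If $h=0$, then $D$ is empty. By (D2), the $t$-gain of $E$ is the same in $c$ and $c_t$, so (R3) applies.

Let $h>0$, and put $D_0=D\cap P_t$. Only finitely many children $s$ of $t$ are such that $A_s$ contains a vertex of $E\cup D$ or a neighbor of one. Call them \emph{relevant}, and put $E_s=(E\cup D_0)\cap S_s$. The $t$-gain of $E\cup D$ in $c$ is the sum of
\begin{itemize}
\item the gain of $E\cup D_0$ on the edges that meet $P_t$ but no set $A_s$ of a child $s$, and
\item the $s$-gains of the sets $E_s\cup(D\cap A_s)$, over the relevant children $s$.
\end{itemize}
The first term is the same in $c$ and $c_t$. By the induction hypothesis, the term for $s$ is at most $g_s(E_s)$. By definition, $g_s(E_s)$ is the $s$-gain in $c_t$ of $E_s\cup D_s$ for some finite $D_s\subseteq A(\T_s)\cap F$. The whole sum is therefore at most the $t$-gain in $c_t$ of $E\cup D_0\cup\bigcup_s D_s$, where $s$ ranges over the relevant children. By (R3), this is at most $g_t(E)$, which proves \eqref{gain}.

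Applying \eqref{gain} to the roots, with $E=\emptyset$, and adding up, we obtain (S2).
\end{proof}

The next lemma is one step in the construction of a $\TK$ from a set that is not good.

\begin{lem}\label{step}
Suppose that $B\subseteq Z$ is not good. Then there are a vertex $t\in B$, a nonempty finite set $S\subseteq B$ of predecessors of $t$, and a set $B'\subseteq B\cap\up{t}$ that is not good, with the following property. Whenever $x>t$ and $B'\cap\up{x}$ is not good, some vertex of $S$ has a neighbor in $\up{x}$.
\end{lem}

\begin{proof}
Choose a set $A\subseteq B$ that is not extendable, and decompose it as above. By Lemma~\ref{glue}, there is a truncation $\T$ at a root such that $A(\T)$ is not extendable. Since $\T$ has no infinite chain, it has a node $t$ such that $B'=A(\T)\cap\up{t}$ is not good, while $A(\T)\cap\up{s}$ is good for every child $s$ of $t$. (For $s\notin\T$, the latter set is empty.) By (D1) and (O3), the set $B'\setminus P_t$ is good.

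Put $S=S_t$. If $S$ were empty, then $P_t=\{t\}$, and $B'$ would be good by Lemma~\ref{one}. So $S$ is nonempty. If $x>t$ and $B'\cap\up{x}$ is not good, then $\up{x}$ contains a vertex of $P_t\setminus\{t\}$. By the definition of $P_t$, it also contains a neighbor of a vertex of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extend}]
Suppose that $B_0=Z$ is not good. For $i=1,2,\ldots$, apply Lemma~\ref{step} to $B_{i-1}$, and denote the resulting objects $t,S,B'$ by $t_i,X_i,B_i$. As $X_{i+1}\subseteq B_i\subseteq\up{t_i}$, every $u\in X_{i+1}$ satisfies $t_i\le u<t_{i+1}$. Hence $t_1<t_2<\cdots$, and the sets $X_i$ are pairwise disjoint. The sets $\up{t_j}$ are connected in $G[Z]$ and decrease, and their intersection is empty.

For $j>i$, the set $B_i\cap\up{t_j}$ contains $B_j$, so it is not good. Therefore some vertex of $X_i$ has a neighbor in $\up{t_j}$. Since $X_i$ is finite, a single vertex $u_i\in X_i$ has a neighbor in every $\up{t_j}$.

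Any two of the vertices $u_i$ are thus joined by a path whose interior lies in $\up{t_j}$, for arbitrarily large $j$. This interior can be made to avoid any given finite set. So we can repeatedly pick a vertex $u_i$ not used so far, and join it to all previously picked ones by paths with new interiors. This produces a $\TK$ in $G[Z]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $v\in U$, let $N_v$ be the set of neighbors $w\in U$ of $v$ with $d(w)\ge d(v)$, so that $|N_v|=d(v)$. We apply Lemma~\ref{order} with $W=U$, including its last assertion, and color $U$ along the well-ordering.

If $w\in R_v$ for some $v$, then $w$ gets a color different from that of $v$. If $w$ is not forward, then it is backward and belongs to no set $R_v$. In this case $w$ has $d(w)$ neighbors that are already colored. One of the two colors in its list differs from the colors of $d(w)$ of them, and we give $w$ this color. All other vertices of $U$ are colored arbitrarily from their lists.

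Now every $v\in U$ is incident with $d(v)$ bichromatic edges inside $U$. So it is majority colored, whatever colors the remaining vertices receive. By Theorem~\ref{extend}, the set $V(G)\setminus U$ can be colored so that all its vertices are majority colored as well.
\end{proof}

\section{Unfriendly partitions of claw-free and other graphs}\label{UPC}

Taking $U=\emptyset$ in Theorem~\ref{main}, we see that all graphs without a $\TK$ are majority $2$-choosable. This applies, for instance, to all rayless graphs and all planar graphs. At the other extreme, $U$ may consist of all vertices of infinite degree.

\begin{thm}\label{star}
Every graph of arbitrary order without an induced $K_{1,\aleph_0}$ is majority $2$-choosable. In particular, every claw-free graph is majority $2$-choosable.
\end{thm}

\begin{proof}
The Erd\H{o}s--Dushnik--Miller theorem~\cite{DM} states that a graph of infinite order $\kappa$ contains an infinite independent set or a clique of cardinality $\kappa$. Hence the neighborhood of each vertex $v$ of infinite degree contains a clique of cardinality $d(v)$. All vertices of this clique have degree at least $d(v)$. So the set $U=V(G)\setminus F$ is ascending. The graph $G-U$ is locally finite, and Theorem~\ref{main} applies.
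\end{proof}

Line graphs are claw-free, so this implies Theorem~\ref{line}. Theorem~\ref{star} also covers the intersection graph of any family of finite sets. For countable graphs and without lists, it already follows from the results of~\cite[Section~4]{BDGS}, where the vertices of infinite degree are likewise colored first.

For countable graphs, Theorem~\ref{main} can be sharpened. The \emph{core} of a countable graph is the union of all its ascending sets, and it is itself ascending.

\begin{thm}\label{count}
If a countable graph $G$ is not majority $2$-choosable, then it contains a $\TK$ that avoids the core and in which every subdivided edge contains a vertex of finite degree.
\end{thm}

\begin{proof}
Let $U$ be the core, and let $J$ be the set of vertices of infinite degree outside $U$. Let $J_0$ consist of the vertices of $J$ with only finitely many neighbors in $F$. By the maximality of $U$, each $v\in J_0$ has only finitely many neighbors in $U$, and so it has infinitely many in $J$. Enumerate $J$ by natural numbers. We greedily choose pairwise disjoint infinite sets $Y_v\subseteq J$, for $v\in J_0$, such that $Y_v$ consists of neighbors of $v$ that come after $v$.

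Let $G'$ be the spanning subgraph of $G$ formed by the edges with an end in $F$, the edges inside $U$, and the edges from each $v\in J_0$ to $Y_v$. In $G'$, the vertices of $F$ keep all their edges, and all other vertices still have infinite degree. Hence every majority coloring of $G'$ is a majority coloring of $G$. The set $U$ is ascending in $G'$, so $G'-U$ contains a $\TK$ by Theorem~\ref{main}.

In $G'[J]$, every vertex has at most one earlier neighbor, so this graph is a forest. Thus no three branch vertices are pairwise joined by subdivided edges that avoid $F$. By Ramsey's theorem, there are infinitely many branch vertices such that all subdivided edges between them meet $F$.
\end{proof}

Such a $\TK$ contains a ray with infinitely many vertices of finite degree and infinitely many of infinite degree. So Theorem~\ref{count} implies Theorem~\ref{alternating}, also for lists. Here is one more consequence.

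\begin{cor}
Every countable graph without $K_{2,\aleph_0}$ as an induced minor is majority $2$-choosable. In particular, every countable chordal graph is majority $2$-choosable.
\end{cor}

\begin{proof}
Suppose that a countable graph $G$ with core $U$ is not majority $2$-choosable. Then $H=G-U$ contains a $\TK$, but no infinite clique. So two of its branch vertices, say $u$ and $v$, are nonadjacent. Let $C$ be the component of $H-N_H(u)$ that contains $v$. The set $N_H(C)$ is contained in $N_H(u)$ and separates $u$ from $v$ in $H$, so it is infinite. By Ramsey's theorem, it has an infinite independent subset $Y$. Contracting $C$ in the subgraph induced by $\{u\}\cup Y\cup V(C)$ gives $K_{2,\aleph_0}$.

Moreover, a shortest path through $C$ between two vertices of $Y$ forms, with $u$, an induced cycle of length at least $4$. So $G$ is not chordal.
\end{proof}

\section{General bound for digraphs}\label{general}

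A majority coloring of a loopless digraph is defined as for graphs, with out-neighbors in place of neighbors. Kreutzer, Oum, Seymour, van der Zypen and Wood~\cite{KOSvW} proved that four colors suffice for finite digraphs, and conjectured that three do. Anholcer, Bosek and Grytczuk proved that lists of size $4$ suffice for finite digraphs~\cite{ABGfin} and for countable ones~\cite{ABG}. Their method is to shrink the lists first and to choose the colors afterwards. Combined with Lemma~\ref{order}, it removes the restriction on cardinality.

\begin{thm}\label{digraph}
Every digraph of arbitrary order is majority $4$-choosable.
\end{thm}

\begin{proof}
Let lists $L(v)$ of size $4$ be given. Let $W$ be the set of vertices of infinite out-degree, and let $X$ be the set of the remaining vertices. We apply Lemma~\ref{order} to $W$, with $N_v$ the set of out-neighbors of $v$. Along the well-ordering, we choose sublists $L'(w)\subseteq L(w)$ of size $2$ so that $L'(w)\cap L'(v)=\emptyset$ whenever $w\in R_v$. This is possible because $w$ belongs to at most one set $R_v$, and then $v$ comes before $w$.

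Next, we well-order $X$ arbitrarily and choose sublists of size $2$ along this ordering. Call an out-neighbor of $v\in X$ \emph{early} if it lies in $W$ or comes before $v$, and \emph{late} otherwise. Suppose that $v$ has $e$ early out-neighbors. The four colors of $L(v)$ occur at most $2e$ times in total in their sublists. So some two of these colors occur at most $e$ times in total, and we let them form $L'(v)$.

We want to color $X$ from the sublists so that every $v\in X$ satisfies
\begin{equation}\label{half}
|\{w\text{ early}: c(v)\in L'(w)\}|+|\{w\text{ late}: c(w)=c(v)\}|\le \tfrac12 d^+(v),
\end{equation}
where $w$ ranges over the out-neighbors of $v$. Once the late out-neighbors of $v$ are colored, the values of the left-hand side for the two colors of $L'(v)$ add up to at most $d^+(v)$. So one of these colors satisfies \eqref{half}. Thus \eqref{half} can be achieved on any finite set $X_0\subseteq X$: color $X\setminus X_0$ arbitrarily from the sublists, and then color $X_0$ in decreasing order. Each condition \eqref{half} involves finitely many vertices, so by compactness all of them can be satisfied at once. Now every vertex of $X$ is majority colored, however $W$ is colored from its sublists.

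Finally, we color $W$ from the sublists along its well-ordering. A backward vertex $v$ has $d^+(v)$ out-neighbors that are already colored. We give it a color from $L'(v)$ that differs from the colors of $d^+(v)$ of them. Every other vertex $v\in W$ is forward and gets any color from $L'(v)$. Its color differs from the colors of all $d^+(v)$ vertices of $R_v$.
\end{proof}

We end with a question on undirected graphs. Theorem~\ref{count} does not say that the subdivided edges have to be long or that the vertices of finite degree have to contain a ray. This suggests the following next case.

\begin{prob}
Does a countable graph have an unfriendly partition if its vertices of finite degree induce only finite components?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AMP} R.~Aharoni, E.~C.~Milner and K.~Prikry, Unfriendly partitions of a graph, \emph{J. Combin. Theory Ser. B} 50 (1990), 1--10.

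\bibitem{ABGfin} M.~Anholcer, B.~Bosek and J.~Grytczuk, Majority choosability of digraphs, \emph{Electron. J. Combin.} 24(3) (2017), P3.57.

\bibitem{ABG} M.~Anholcer, B.~Bosek and J.~Grytczuk, Majority choosability of countable graphs, arXiv:2003.02883.

\bibitem{AR} L.~Aurichi and L.~Real, Remarks on the countable case of the Unfriendly Partition Problem, arXiv:2412.14151.

\bibitem{Berger} E.~Berger, Unfriendly partitions for graphs not containing a subdivision of an infinite clique, \emph{Combinatorica} 37 (2017), 157--166.

\bibitem{BDGS} H.~Bruhn, R.~Diestel, A.~Georgakopoulos and P.~Spr\"ussel, Every rayless graph has an unfriendly partition, \emph{Combinatorica} 30 (2010), 521--532.

\bibitem{Diestel} R.~Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.

\bibitem{DM} B.~Dushnik and E.~W.~Miller, Partially ordered sets, \emph{Amer. J. Math.} 63 (1941), 600--610.

\bibitem{Halin} R.~Halin, Simplicial decompositions of infinite graphs, \emph{Ann. Discrete Math.} 3 (1978), 93--109.

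\bibitem{Has} J.~Haslegrave, Countable graphs are majority 3-choosable, arXiv:2003.10408.

\bibitem{KPS} R.~Kalinowski, M.~Pil\'sniak and M.~Stawiski, List majority edge-colorings of graphs, arXiv:2312.00922.

\bibitem{KOSvW} S.~Kreutzer, S.~Oum, P.~Seymour, D.~van der Zypen and D.~R.~Wood, Majority colourings of digraphs, \emph{Electron. J. Combin.} 24(2) (2017), P2.25.

\bibitem{SheMil} S.~Shelah and E.~C.~Milner, Graphs with no unfriendly partitions, in: \emph{A Tribute to Paul Erd\H{o}s}, Cambridge University Press, 1990, 373--384.

\end{thebibliography}

\end{document}
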